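# Sharp total variation rates for phase-space homogenization of Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birrell and Wehr proved that the positions and rescaled velocities of a Langevin particle at finitely many fixed times converge weakly to a local-equilibrium law as the mass $m$ tends to zero. Under their hypotheses, we determine the total variation distance to this law up to constant factors, uniformly over all observation grids. It is of order $\min\{1,(\sum_j m/(t_j-t_{j-1}))^{1/2}\}$. For fixed times the exact rate is therefore $\sqrt m$. For $N$ equally spaced times, the distance tends to zero if and only if $N\sqrt m\to0$.

## 1. Setting and results

### 1.1 The model

Put $\varepsilon=\sqrt m\le1$, $z=\sqrt m\,\dot q$ and $X=(q,z)\in\mathbb R^{2n}$. The system of [1], on a time interval $[0,T]$, is

$$dq_t=\varepsilon^{-1}z_t\,dt,\qquad dz_t=-\varepsilon^{-2}\gamma(t,q_t)z_t\,dt+\varepsilon^{-1}F(t,q_t,\varepsilon z_t)\,dt+\varepsilon^{-1}\sigma(t,q_t)\,dW_t. \tag{1.1}$$

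The matrix $\gamma$, called $\tilde\gamma$ in [1], includes the magnetic field and need not be symmetric. Initial data are independent of $W$. We assume:

* **(H1)** $\gamma,\sigma,F$ are bounded. For some $\lambda>0$, $v\cdot\gamma v\ge\lambda|v|^2$ for all $v$, and $\Sigma:=\sigma\sigma^T\ge\lambda I$.
* **(H2)** $\gamma$ is $C^1$, and $\gamma,\nabla_q\gamma,\sigma$ are Lipschitz in $(t,q)$.
* **(H3)** $F$ is continuous, and Lipschitz in its last two arguments uniformly in $t$.

These conditions follow from Assumption 1.2 and Appendix A of [1]. Define

$$M=\int_0^\infty e^{-s\gamma}\Sigma e^{-s\gamma^T}ds,\qquad a=\gamma^{-1}\Sigma\gamma^{-T},\qquad b^i=(\gamma^{-1}F(t,q,0))^i+\sum_{j,k}\partial_k(\gamma^{-1})^{ij}M_{jk}.$$

Then $\gamma M+M\gamma^T=\Sigma$. The matrices $M$ and $a$ are bounded, uniformly elliptic and Lipschitz in $(t,q)$. The drift $b$ is bounded, continuous and Lipschitz in $q$. The overdamped limit and its generator are

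$$d\bar q_t=b(t,\bar q_t)\,dt+(\gamma^{-1}\sigma)(t,\bar q_t)\,dW_t,\qquad L=\tfrac12a:\nabla^2+b\cdot\nabla .$$

Let $P_{s,t}$ and $\bar P_{s,t}$ be the transition kernels of $X$ and $\bar q$. The *local-equilibrium kernel* is

$$Q_{s,t}(q;dq',dz')=\bar P_{s,t}(q,dq')\,\mathcal N(0,M(t,q'))(dz').$$

### 1.2 Best previous results

* **Positions.** Hottovy, McDaniel, Volpe and Wehr [3] identified the limit for general state-dependent friction. The strong rate $\sqrt m$ for (1.1) is in [2]. Li, Xie, Yang and Zhang [5] proved a central limit theorem for the position error.
* **Several times.** Birrell and Wehr [1, Theorem 2.1] proved weak convergence of $(X_{t_1},\dots,X_{t_N})$ for fixed times, jointly with an auxiliary variable $J^m\to J$, and without a rate. For $N=1$ and $C^1$ test functions they obtained the rate $m^\delta$ for every $\delta<1/2$ [1, Theorem 3.1].
* **One time.** Xie and Zhang [4, Theorem 1.1] proved the rate $m^{\beta/2}$, $0<\beta\le1$, for the joint law, up to an initial layer. They require autonomous coefficients with $\gamma,\sigma\in C^{1+\beta}$, and test functions that are Hölder in $z$ and $C^{\beta'}$ in $q$ with $\beta'>\beta$. They also treat unbounded coefficients and an infinite horizon, which we do not.
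* **Stronger distances.** For constant friction, total variation bounds are known for separate one-time marginals [6], including the position under fractional noise [7]. Relative entropy methods give one-time phase-space estimates for Vlasov–Fokker–Planck equations; see [8].

I know of no earlier rate for the multi-time phase-space law of (1.1), no total variation theorem for that law, and no matching lower bound.

### 1.3 New results

Write $\langle z\rangle=1+|z|$ and $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For a continuous weight $w\ge1$, the weighted Hellinger distance is given by

$$H_w(\mu,\nu)^2=\int w\,(\sqrt{d\mu}-\sqrt{d\nu})^2 .$$

We write $H$ when $w=1$, so that $d_{TV}\le H\le H_w$. Put

$$\ell(\Delta)=\min\{1,\sqrt{m/\Delta}\}.$$

Constants depend only on the dimensions, $T$, the bounds in (H1)–(H3) and the moment exponents in use, unless further dependence is indicated.

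**Theorem 1 (transition kernels).** Let $p\ge0$, $w=\langle z\rangle^p$ and $R>0$. There are $C,c_R,m_0>0$ such that for $m\le m_0$, $0\le s<t\le T$ and $x=(q,z)$,

$$H_w\big(P_{s,t}(x),Q_{s,t}(q)\big)\le C\langle z\rangle^{\max(3,p/2)}\,\ell(t-s), \tag{1.2}$$

$$d_{TV}\big(P_{s,t}(x),Q_{s,t}(q)\big)\ge c_R\,\ell(t-s)\qquad\text{if }|z|\le R. \tag{1.3}$$

The threshold $m_0$ depends on $R$ only for (1.3).

For a grid $0=t_0<t_1<\dots<t_N\le T$, let $\mathbb P$ be the law of $(X_{t_0},\dots,X_{t_N})$. Let $\mathbb Q$ be the law of the Markov chain with the same initial law and with kernels $Q_{t_{j-1},t_j}$. Under $\mathbb Q$ the positions are samples of $\bar q$. Given the positions, the velocities at $t_1,\dots,t_N$ are independent with laws $\mathcal N(0,M(t_j,\bar q_{t_j}))$. This is the limit law of [1]. Set

$$\Lambda=\sum_{j=1}^N\ell(t_j-t_{j-1})^2 .$$

**Theorem 2 (main theorem).** Suppose $E|z_0|^6\le C_0$. There are $c,C,m_0>0$, depending also on $C_0$, such that for all $m\le m_0$, all $N$ and all grids,

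$$c\min\{1,\sqrt\Lambda\}\le d_{TV}(\mathbb P,\mathbb Q)\le H(\mathbb P,\mathbb Q)\le C\min\{1,\sqrt\Lambda\}.$$

Moreover, $d_{TV}(\mathbb P,\mathbb Q)\to1$ whenever $m\to0$ and $\Lambda\to\infty$. In particular, for $t_j=jT/N$,

$$d_{TV}(\mathbb P,\mathbb Q)\asymp\min\{1,N\sqrt m\}.$$

The next statement is in the exact setting of [1]. Here $\|\cdot\|_k$ is the $L^k$ norm of a random variable.

**Proposition 3.** Suppose that $z_0$ is bounded uniformly in $m$, that $\bar q_0$ has all moments, and that $\|q_0-\bar q_0\|_k=O(\sqrt m)$ for all $k$.

(a) For fixed $0<t_1<\dots<t_N$, the law of $(X_{t_1},\dots,X_{t_N})$ is within $O(\sqrt m)$ of its limit in Hellinger distance. Expectations of all polynomially bounded Borel functions converge at rate $O(\sqrt m)$.

(b) Let $J^m_s,J_s$ be adapted processes such that, for every $k$ and uniformly in $s,s'$,
$$\|J^m_s-J_s\|_k=O(\sqrt m),\qquad \|J_s\|_k=O(1),\qquad \|J_s-J_{s'}\|_k=O(|s-s'|^{1/2}).$$
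Fix $t>0$ and $f\in C^1$ with polynomially bounded gradient, and put $\bar f(J,q)=\int f(J,q,\cdot)\,d\mathcal N(0,M(t,q))$. Then
$$Ef(J^m_t,q_t,z_t)=E\bar f(J_t,\bar q_t)+O(\sqrt m).$$

Part (b) reaches the endpoint $\delta=1/2$ excluded in [1, Theorem 3.1]. An arbitrary $J^m$ cannot be included in a total variation statement, as the example $J^m\equiv m$ shows.

**Method.** We prove (1.2) through a self-improving inequality. Over a final time window of length $Km$, the inertial kernel is close to the local-equilibrium kernel. Before that window, we use the backward equation of $\bar q$ and the standard corrected position $y=q+\varepsilon\gamma^{-1}z$ (see [2, 3, 5]). Since $\sigma$ is only Lipschitz, a direct estimate would lose a logarithm. We avoid this loss by showing that $(q,y)$ is almost exchangeable under local equilibrium.

## 2. Hellinger tools

We write $\mu g=\int g\,d\mu$ and use the following standard facts. The distance $H_w$ satisfies the triangle inequality and is weakly lower semicontinuous. Its square is jointly convex and is at most $\mu w+\nu w$. Markov kernels contract $H$, and discarding variables on which $w$ does not depend contracts $H_w$.

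Cauchy–Schwarz and the triangle inequality in $L^2$ give

$$|\mu g-\nu g|\le H_w(\mu,\nu)\big(\|g/\sqrt w\|_{L^2(\mu)}+\|g/\sqrt w\|_{L^2(\nu)}\big), \tag{2.1}$$

$$\|g\|_{L^2(\mu)}\le\|g\|_{L^2(\nu)}+H_w(\mu,\nu)\|g/\sqrt w\|_\infty . \tag{2.2}$$

Together they imply

$$|\mu g-\nu g|\le2H_w(\mu,\nu)\|g/\sqrt w\|_{L^2(\nu)}+H_w(\mu,\nu)^2\|g/w\|_\infty . \tag{2.3}$$

**Lemma 2.1 (Gaussians).** Let $\mathcal N_\vartheta=\mathcal N(\alpha_\vartheta,\Gamma_\vartheta)$ have parameters affine in $\vartheta\in[0,1]$. Suppose $D^{-1}\Gamma_iD^{-T}\ge\kappa I$ for $i=0,1$ and an invertible matrix $D$. Then

$$H_w(\mathcal N_0,\mathcal N_1)\le C_\kappa\big(|D^{-1}(\alpha_1-\alpha_0)|+|D^{-1}(\Gamma_1-\Gamma_0)D^{-T}|\big)\sup_\vartheta(\mathcal N_\vartheta w^2)^{1/4}.$$

*Proof.* A change of variables reduces to $D=I$. The densities satisfy $\partial_\vartheta\sqrt{f_\vartheta}=\frac12\sqrt{f_\vartheta}\,\partial_\vartheta\log f_\vartheta$. The $L^4(\mathcal N_\vartheta)$ norm of $\partial_\vartheta\log f_\vartheta$ is at most $C_\kappa(|\alpha_1-\alpha_0|+|\Gamma_1-\Gamma_0|)$. Apply Cauchy–Schwarz and integrate in $\vartheta$. ∎

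Let $\mathcal I(\rho)=4\int|\nabla\sqrt\rho|^2$ denote the Fisher information.

**Lemma 2.2 (shifts).** Let $q\sim\rho$. Given $q$, let $V\sim\mathcal N(0,\Gamma(q))$, where $\Gamma$ is bounded, uniformly elliptic and Lipschitz. For a linear map $\Pi$ of norm at most one and $w=\langle V\rangle^p$,

$$H_w\big(\mathrm{Law}(q+\varepsilon\Pi V,V),\mathrm{Law}(q,V)\big)\le C\varepsilon\sqrt{1+\mathcal I(\rho)}.$$

Here $C$ depends also on the bounds on $\Gamma$.

*Proof.* The joint density is $f(q,V)=\rho(q)\varphi_q(V)$, with $|\nabla_q\log\varphi_q|\le C\langle V\rangle^2$. Hence
$$\int\langle V\rangle^{p+2}|\nabla_q\sqrt f|^2\le C(1+\mathcal I(\rho)).$$
The shifted density is $f(q-\varepsilon\Pi V,V)$. For each $V$, apply $\|g(\cdot-v)-g\|_{L^2}\le|v|\|\nabla g\|_{L^2}$ to $g=\sqrt{f(\cdot,V)}$, and integrate in $V$. ∎

The next inequality is known; compare Jayram [15]. We include a proof.

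**Lemma 2.3 (chain rule).** If Markov chains $\mathbb P,\mathbb Q$ have the same initial law and kernels $P_j,Q_j$, then, with an absolute constant $C$,

$$H(\mathbb P,\mathbb Q)^2\le C\sum_jE_{\mathbb P}H_j^2,\qquad H_j=H\big(P_j(X_{j-1}),Q_j(X_{j-1})\big).$$

*Proof.* Take jointly measurable densities $p_j,\tilde p_j$ of $P_j,Q_j$ with respect to $P_j+Q_j$. Work under $\mathbb P$, and put $r_j=\sqrt{\tilde p_j/p_j}\,(X_{j-1},X_j)$ and $Z_j=r_1\cdots r_j$. Then $H(\mathbb P,\mathbb Q)^2=2(1-EZ_N)$. Given the past, $r_j-1$ has mean $-H_j^2/2$ and second moment at most $H_j^2$.

The function $f(x)=2x^2/(1+x^2)$ satisfies $f(x)\le x$ for $x\ge0$ and $f(1)=1$. Also $f$, $xf'$ and $x^2f''$ are bounded. Using Taylor's formula for $r\ge1/2$ and boundedness for $r<1/2$, we get
$$|f(xr)-f(x)-xf'(x)(r-1)|\le C(r-1)^2\qquad(x,r\ge0).$$
Thus $|Ef(Z_j)-Ef(Z_{j-1})|\le CEH_j^2$. Sum over $j$ and use $1-EZ_N\le1-Ef(Z_N)$. ∎

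## 3. Two estimates for the limit diffusion

Fix $t$ and write $\tau=t-s$. We use two classical facts about $u(s,\cdot)=\bar P_{s,t}\phi$, for $\phi$ bounded and Borel.

First, $u$ is $C^{1,2}$ for $s<t$ and $(\partial_s+L)u=0$ [9, Chapter 9]. Second, the interior Schauder estimate holds; it requires Hölder continuity of the coefficients only in space [10, 11]. For $\varrho^2\le\tau/2$ and $B=B(q,\varrho/2)$ it reads

$$\varrho\sup_B|\nabla u(s,\cdot)|+\varrho^2\sup_B|\nabla^2u(s,\cdot)|+\varrho^{5/2}[\nabla^2u(s,\cdot)]_{C^{1/2}(B)}\le C\sup_{[s,s+\varrho^2]\times B(q,\varrho)}|u|. \tag{3.1}$$

We will twice mollify $a$ and $b$. This preserves their bounds, ellipticity and Lipschitz constants, and the transition laws converge weakly as the mollification is removed.

**Lemma 3.1.** Let $U(s,\cdot)=(\bar P_{s,t}\phi^2)^{1/2}$ and $\delta=|q'-q|/\sqrt\tau$. Suppressing the argument $s$, we have

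$$\tau^{1/2}|\nabla u|+\tau|\nabla^2u|\le CU, \tag{3.2}$$

$$\tau|\nabla^2u(q')-\nabla^2u(q)|\le C\delta^{1/2}\big(U(q)+U(q')\big), \tag{3.3}$$

$$\tau^{1/2}|\nabla u(q')-\nabla u(q)-\nabla^2u(q)(q'-q)|\le C\delta^{3/2}\big(U(q)+U(q')\big), \tag{3.4}$$

$$H\big(\bar P_{s,t}(q),\bar P_{s,t}(q')\big)\le C\delta. \tag{3.5}$$

*Proof.* We first prove a Harnack inequality with a power, of the kind introduced by Wang [13]. The argument is a logarithmic gradient estimate in the style of Souplet and Zhang [12].

Assume first that the coefficients are smooth. Let $\psi\in C_b^\infty$ satisfy $0<\inf\psi\le\psi\le1$, and set $v=\bar P_{s,t}\psi$ and $\omega=\log(1-\log v)\ge0$. Then
$$(\partial_s+L)\omega=\tfrac12(e^\omega-1)\,a\nabla\omega\cdot\nabla\omega .$$
Differentiate this equation and put $Z=|\nabla\omega|^2$. The term containing $\nabla a:\nabla^2\omega$ is absorbed by the term $\operatorname{tr}(\nabla^2\omega\,a\,\nabla^2\omega)$, at a cost $CZ$. This gives
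$$\big(\partial_s+L-(e^\omega-1)a\nabla\omega\cdot\nabla\big)Z\ge e^\omega(cZ^2-CZ^{3/2})-CZ .$$
The right side is at least $c_1Z^2$ wherever $Z\ge C_1$. Since $Z$ is bounded, comparison with $C_1+1/(c_1\tau)$ gives $|\nabla\omega|\le C\tau^{-1/2}$. The constant does not depend on $\psi$ or on the mollification.

Let $\varrho=c_0\sqrt\tau$, $s'\in[s,s+\varrho^2]$ and $|q'-q|\le\varrho$. By Chebyshev's inequality, the diffusion started at $(s,q)$ lies in $B(q,C_2\varrho)$ at time $s'$ with probability at least $1/2$. For $c_0$ small, every $q''$ in this ball satisfies $e^{\omega(s',q'')}\le\frac43e^{\omega(s',q')}$. Equivalently, $v(s',q'')\ge e^{-1/3}v(s',q')^{4/3}$. The Markov property now yields

$$\bar P_{s',t}\psi(q')\le C\big(\bar P_{s,t}\psi(q)\big)^{3/4}. \tag{3.6}$$

This passes to the original coefficients by weak convergence. It then extends to all Borel $0\le\psi\le1$, by approximation in $L^1$ of the sum of the two measures.

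Apply (3.6) to the indicators of $\{|\phi|>\alpha\}$ and use Chebyshev's inequality:
$$|u(s',q')|\le C\int_0^\infty\min\{1,U(s,q)^2/\alpha^2\}^{3/4}\,d\alpha\le CU(s,q).$$
So the right side of (3.1) is at most $CU(s,q)$. This proves (3.2), and it proves (3.3)–(3.4) for $|q'-q|<\varrho/2$. For larger $|q'-q|$, (3.3)–(3.4) follow from (3.2).

For (3.5) we may assume $|q'-q|<\varrho/2$, so that $|u(q')-u(q)|\le C\delta U(q)$. Let $f,f'$ be densities of the two laws, and take $\phi=(\sqrt{f'}-\sqrt f)/(\sqrt{f'}+\sqrt f)$. Then $u(q')-u(q)=H^2$ and $U(q)\le H$. ∎

**Lemma 3.2.** $\mathcal I(\bar P_{s,t}(q_0))\le C/(t-s)$.

*Proof.* Take the initial time to be $0$. Fisher information is weakly lower semicontinuous. It therefore suffices to prove a uniform bound for mollified coefficients and the initial densities $\rho_0\propto\exp(-\sqrt{1+|q-q_0|^2/\delta^2})$, $\delta>0$.

Let $\rho_s$ be the density at time $s$. The ratio $\rho_s/\rho_0$ solves a uniformly parabolic equation with $C_b^\infty$ coefficients and initial value $1$. Hence $\log\rho_s$ has bounded spatial derivatives of every positive order. This justifies the computations below and shows that $\mathcal I_s=\mathcal I(\rho_s)$ is bounded in $s$.

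Put $u(s,\cdot)=\bar P_{s,t}\log\rho_t$. Differentiating the backward equation gives
$$(\partial_s+L)|\nabla u|^2\ge c|\nabla^2u|^2-C|\nabla u|^2 .$$
Integrating against $\rho_s$, we obtain

$$\sup_{s\le t}\rho_s(|\nabla u|^2)+\int_0^t\rho_s(|\nabla^2u|^2)\,ds\le C\mathcal I_t . \tag{3.7}$$

Let $k(s)=\rho_s(a:\nabla^2u)$. With summation over repeated indices,
$$(\partial_s+L)(a:\nabla^2u)=(\partial_sa+b\cdot\nabla a):\nabla^2u-2a^{ij}\partial_ib^l\,\partial_{jl}u-a^{ij}\partial_{ij}b^l\,\partial_lu .$$
Integrate against $\rho_s$, and integrate the last term by parts once. Only first derivatives of $a$ and $b$ remain, so
$$|k'(s)|\le C\|\nabla^2u\|_{L^2(\rho_s)}+C(1+\sqrt{\mathcal I_s})\|\nabla u\|_{L^2(\rho_s)} .$$
By (3.7),
$$|k(t)|\le\frac1t\int_0^t|k|+\int_0^t|k'|\le C\sqrt{\mathcal I_t}\Big(t^{-1/2}+\int_0^t\sqrt{\mathcal I_s}\,ds\Big).$$
On the other hand,
$$-k(t)=\int\partial_i(a^{ij}\rho_t)\,\partial_j\log\rho_t\ge c\,\mathcal I_t-C\sqrt{\mathcal I_t}.$$
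Therefore $\sqrt{\mathcal I_t}\le Ct^{-1/2}+C\int_0^t\sqrt{\mathcal I_s}\,ds$, and Gronwall's lemma finishes the proof. ∎

## 4. Estimates for the inertial process

For $k\ge2$, Itô's formula bounds the drift of $|z_t|^k$ by $m^{-1}(C-\lambda|z_t|^k)$. For the process started from $(q,z)$ at time $s$, it follows that

$$E|z_t|^k\le C+e^{-\lambda(t-s)/m}|z|^k . \tag{4.1}$$

Define $V=\gamma^{-1}(s,q)z$ and $y=q+\varepsilon V$. Itô's formula gives

$$dy_s=\big(b(s,q_s)+\beta_s+e_s\big)ds+(\gamma^{-1}\sigma)(s,q_s)\,dW_s, \tag{4.2}$$

where
$$\beta^i=\sum_{j,k}\partial_k(\gamma^{-1})^{ij}(z_jz_k-M_{jk}),\qquad e=\gamma^{-1}\big(F(s,q,\varepsilon z)-F(s,q,0)\big)+\varepsilon(\partial_s\gamma^{-1})z .$$
In particular $|e|\le C\varepsilon|z|$.

The next lemma is the strong estimate of [2], with its dependence on the initial velocity made explicit.

**Lemma 4.1.** If $X_0=(q_0,z_0)$ is deterministic and $\bar q_0=q_0$, then $\|y_s-\bar q_s\|_2\le C\varepsilon\langle z_0\rangle^3$.

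*Proof.* Let $\mathcal KY=\gamma Y+Y\gamma^T$. The inverse of $\mathcal K$ is bounded and Lipschitz in $(s,q)$. By Itô's formula,
$$\mathcal K(zz^T-M)\,ds=-m\,d(zz^T)+\varepsilon\big[(F\,ds+\sigma\,dW)z^T+z(F\,ds+\sigma\,dW)^T\big].$$
Thus $\beta_s\,ds$ is the image of the right side under a bounded linear map that is Lipschitz in $(s,q_s)$. Along the path, this map has time derivative at most $C(1+|z_s|/\varepsilon)$.

Integrating the term $m\,d(zz^T)$ by parts and using (4.1) gives $\|\int_0^s\beta\|_2\le C\varepsilon\langle z_0\rangle^3$. Now subtract the equation of $\bar q$ from (4.2), use $|y-q|\le C\varepsilon|z|$, and apply Gronwall's lemma. ∎

Fix $r$ and $x=(q,z)$, and freeze $\gamma_0=\gamma(r,q)$, $\sigma_0=\sigma(r,q)$. Consider the linear system

$$d\xi_s=\zeta_s\,ds,\qquad d\zeta_s=-\gamma_0\zeta_s\,ds+\sigma_0\,d\tilde W_s,\qquad(\xi_0,\zeta_0)=(0,z). \tag{4.3}$$

For $t=r+\theta m$, define the Gaussian kernels
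$$G_{r,t}(x)=\mathrm{Law}(q+\varepsilon\xi_\theta,\zeta_\theta),\qquad\bar G_{r,t}(q)=\mathcal N\big(q,(t-r)a(r,q)\big)\otimes\mathcal N\big(0,M(r,q)\big).$$

Let $\mathsf A$ be the drift matrix of (4.3). Let $\Gamma_\tau[\Sigma]$ be the covariance of its solution at time $\tau$ when the noise covariance is $\Sigma$. With $D_\tau=\operatorname{diag}(\tau^{3/2}I,\tau^{1/2}I)$,

$$D_\tau^{-1}\Gamma_\tau[\Sigma]D_\tau^{-1}=\int_0^1\Psi(v)\Sigma\Psi(v)^Tdv,\qquad\Psi(v)=\begin{pmatrix}\int_0^ve^{-\tau\gamma_0v'}dv'\\ e^{-\tau\gamma_0v}\end{pmatrix}. \tag{4.4}$$

A vector orthogonal to the ranges of $\Psi(0)$ and $\Psi'(0)$ is zero, so the right side is positive definite, even at $\tau=0$. By compactness, it is uniformly bounded and elliptic for $\tau\le K$, with constants depending on $K$.

**Lemma 4.2.** Let $w=\langle z\rangle^p$ and $0<t-r\le Km$. Then

$$H_w\big(P_{r,t}(x),G_{r,t}(x)\big)\le C_K\,\varepsilon\langle z\rangle^{2+p/2},\qquad H_w\big(Q_{r,t}(q),\bar G_{r,t}(q)\big)\le C_K\,\varepsilon .$$

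*Proof.* We freeze the coefficients on a terminal window, as in Fournier and Printems [14], and repeatedly halve the window.

In the variables of (4.3), the true process $Y=(\xi,\zeta)$ satisfies
$$dY_s=\mathsf AY_s\,ds+(0,\;g_s\,ds+\sigma_s\,d\tilde W_s),\qquad g_s=(\gamma_0-\gamma_s)\zeta_s+\varepsilon F_s .$$
Here the coefficients are evaluated along the path, at time $r+ms$ and position $q+\varepsilon\xi_s$. By (4.1),
$$\|g_s\|_4\le C_K\varepsilon\langle z\rangle^2,\qquad\|\sigma_s-\sigma_{s'}\|_4\le C\varepsilon\langle z\rangle|s-s'| .$$

Put $\tau_k=2^{-k}\theta$ and $s_k=\theta-\tau_k$, and define the Gaussian mixtures
$$\pi_k=E\,\mathcal N\big(e^{\tau_k\mathsf A}Y_{s_k},\Gamma_{\tau_k}[\Sigma_{s_k}]\big).$$
Then $\pi_0$ is the law of the solution of (4.3) at time $\theta$, and $\pi_k\to\mathrm{Law}(Y_\theta)$ weakly.

Write $\tau=\tau_{k+1}$. Let $Y'$ be obtained by running the linear system from $Y_{s_k}$ until time $s_{k+1}$, with noise $\sigma_{s_k}d\tilde W$. By Chapman–Kolmogorov,
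$$\pi_k=E\,\mathcal N\big(e^{\tau\mathsf A}Y',\Gamma_\tau[\Sigma_{s_k}]\big).$$
The means in this mixture and in $\pi_{k+1}$ differ by
$$\int_{s_k}^{s_{k+1}}e^{(\theta-s)\mathsf A}\big(0,\;g_s\,ds+(\sigma_s-\sigma_{s_k})\,d\tilde W_s\big).$$

In this integral $|D_\tau^{-1}e^{(\theta-s)\mathsf A}(0,v)|\le C\tau^{-1/2}|v|$. So, after normalization by $D_\tau$, the difference of means has $L^4$ norm at most $C_K\varepsilon\tau^{1/2}\langle z\rangle^2$. By (4.4), the normalized difference of covariances satisfies the same bound. The weight factor in Lemma 2.1 has $L^4$ norm at most $C_K\langle z\rangle^{p/2}$. Convexity and Lemma 2.1 therefore give
$$H_w(\pi_k,\pi_{k+1})\le C_K\varepsilon\,\tau_k^{1/2}\langle z\rangle^{2+p/2}.$$
Summing over $k$ and using lower semicontinuity proves the first estimate.

For the second, use the original time scale, with $\tau_k=2^{-k}(t-r)$, $s_k=t-\tau_k$ and
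$$\pi_k=E\big[\mathcal N(\bar q_{s_k},\tau_ka_{s_k})\otimes\mathcal N(0,M_{s_k})\big].$$
Over $[s_k,s_{k+1}]$, the Euler step for $\bar q$ has $L^2$ error $O(\tau_k)$, and $a$ and $M$ change by $O(\tau_k^{1/2})$ in $L^2$. The same comparison, now with $D=\operatorname{diag}(\tau_{k+1}^{1/2}I,I)$, gives $H_w(\pi_k,\pi_{k+1})\le C\tau_k^{1/2}$. The sum is at most $C\sqrt{Km}$. ∎

## 5. Proof of the upper bound (1.2)

We may assume $p\ge2$ and take the initial time to be $0$. Fix $x_0=(q_0,z_0)$ and set
$$\mu_s=P_{0,s}(x_0),\quad\rho_s=\bar P_{0,s}(q_0),\quad\nu_s=Q_{0,s}(q_0),\quad h(s)=H_w(\mu_s,\nu_s),\quad A=\langle z_0\rangle^{\max(3,p/2)}.$$
By (4.1), $h\le CA$. It remains to prove $t\,h(t)^2\le CA^2m$.

Let $K\ge1$ be a constant to be chosen, and consider $t\ge2Km$. Put
$$r=t-Km,\qquad\ell=\varepsilon/\sqrt t,\qquad P=P_{r,t},\qquad\hat Q(q,z)=Q_{r,t}\big(q+\varepsilon\gamma^{-1}(r,q)z\big).$$
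By Lemma 3.2,

$$\varepsilon\sqrt{1+\mathcal I(\rho_s)}\le C\ell\qquad(t/2\le s\le t). \tag{5.1}$$

### Step 1. The two kernels are close on the final window

For every $\eta>0$ there are $K$ and $m_0$ such that, for $m\le m_0$,

$$H_w\big(P(x),\hat Q(x)\big)^2\le\eta^2w(z)\qquad\text{for all }x=(q,z). \tag{5.2}$$

To see this, note first that (4.1) gives

$$Pw+\hat Qw\le C+Ce^{-\lambda K}w, \tag{5.3}$$

with $C$ independent of $K$. This proves (5.2) for $|z|>R$, once $R$ and $K$ are large.

Now let $|z|\le R$. In (4.3) we have $\xi_K=\gamma_0^{-1}(\sigma_0\tilde W_K+z-\zeta_K)$, and $\operatorname{Cov}(\tilde W_K,\zeta_K)$ is bounded. So $(\xi_K/\sqrt K,\zeta_K)$ has mean $O(RK^{-1/2})$ and covariance $\operatorname{diag}(a,M)+O(K^{-1/2})$. For large $K$, Lemma 2.1 gives
$$H_w\big(G_{r,t}(x),\bar G_{r,t}(q)\big)\le C_RK^{-1/2}.$$
By (3.5), also $H_w(\hat Q(x),Q_{r,t}(q))\le C_RK^{-1/2}$. Together with Lemma 4.2, this yields
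$$H_w\big(P(x),\hat Q(x)\big)\le C_RK^{-1/2}+C_{K,R}\,\varepsilon .$$
Choose $R$, then $K$, then $m_0$.

### Step 2. Local equilibrium is nearly preserved

We claim that

$$H_w(\nu_rP,\nu_t)+H_w(\nu_r\hat Q,\nu_t)\le C_K\ell . \tag{5.4}$$

Each of $\nu_rG_{r,t}$ and $\rho_r\bar G_{r,t}$ is the law of a pair $(q+\varepsilon\xi,\zeta)$ with $q\sim\rho_r$. Given $q$, the vector $(\xi,\zeta)$ is centered Gaussian. Its covariance is bounded, elliptic and Lipschitz in $q$, with constants depending on $K$. In both cases $\zeta$ has conditional law $\mathcal N(0,M(r,q))$; for $G$ this holds because that law is invariant for the velocity in (4.3).

By Lemma 2.2 and (5.1), both measures are within $C_K\ell$ of $\nu_r$. By Lemma 4.2 and convexity, they are within $C_K\varepsilon$ of $\nu_rP$ and $\nu_t$ respectively. This bounds the first term in (5.4).

For the second term, Lemma 2.2 shows that the law of $y$ under $\nu_r$ is within $C\ell$ of $\rho_r$ in $H$. Apply $\bar P_{r,t}$ to both laws and attach the Gaussian velocity.

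### Step 3. Decomposition of the error

Let $f,g$ be densities of $\mu_t,\nu_t$ with respect to their sum. Put
$$\phi=w\,\frac{\sqrt f-\sqrt g}{\sqrt f+\sqrt g},\qquad\bar\phi(q)=\int\phi(q,\cdot)\,d\mathcal N(0,M(t,q)),$$
with $0/0=0$. Write $h=h(t)$. Then
$$|\phi|\le w,\qquad\|\phi/\sqrt w\|_{L^2(\nu_t)}\le h,\qquad|\bar\phi|\le C,\qquad\|\bar\phi\|_{L^2(\rho_t)}\le Ch .$$
Moreover $h^2=\mu_t\phi-\nu_t\phi=\mathrm I+\mathrm{II}+\mathrm{III}$, where
$$\mathrm I=\mu_r\hat Q\phi-\nu_t\phi,\qquad\mathrm{II}=(\mu_r-\nu_r)(P-\hat Q)\phi,\qquad\mathrm{III}=\nu_r(P-\hat Q)\phi .$$

By (2.3) and (5.4),

$$|\mathrm{III}|\le C_K\ell(h+\ell). \tag{5.5}$$

Let $\psi=(P-\hat Q)\phi$. By (2.1) and (5.2),
$$|\psi|\le\eta\sqrt w\,\Big[\big(P(\phi^2/w)\big)^{1/2}+\big(\hat Q(\phi^2/w)\big)^{1/2}\Big].$$
With (5.3), this gives $|\psi|\le C\eta w$. With (2.2) and (5.4), it gives $\|\psi/\sqrt w\|_{L^2(\nu_r)}\le\eta(2h+C_K\ell)$. Hence, by (2.3),

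$$|\mathrm{II}|\le C_*\eta\big(h(r)^2+h^2\big)+C_K\ell^2, \tag{5.6}$$

where $C_*\ge1$ is independent of $K$ and of $\eta\le1$. Fix $\eta=1/(8C_*)$, and fix $K$ by Step 1.

### Step 4. The term I

Let $u(s,\cdot)=\bar P_{s,t}\bar\phi$, $U(s,\cdot)=(\bar P_{s,t}\bar\phi^2)^{1/2}$ and $\tau=t-s$. Then $U\le C$ and $\|U(s,\cdot)\|_{L^2(\rho_s)}\le Ch$. Since $\mu_r\hat Q\phi=Eu(r,y_r)$, Itô's formula and (4.2) give
$$\mathrm I=\big[Eu(t/2,y_{t/2})-\rho_t\bar\phi\big]+\int_{t/2}^r\mu_s\mathcal R_s\,ds,$$
where
$$\mathcal R_s=\tfrac12\big(a(q)-a(y)\big):\nabla^2u(y)+\beta\cdot\nabla u(y)+e\cdot\nabla u(y).$$

By Lemma 4.1, (3.5) and convexity, $H(\mathrm{Law}(y_{t/2})\bar P_{t/2,t},\rho_t)\le CA\ell$. By (2.3), the bracket is therefore at most $CA\ell(h+A\ell)$ in absolute value.

Fix $s\in[t/2,r]$, so that $\tau\ge m$. Lemma 2.2, (5.1) and (2.2) give

$$\big\|\langle V\rangle^2\big(U(q)+U(y)\big)\big\|_{L^2(\nu_s)}\le C(h+\ell). \tag{5.7}$$

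By (3.2) and $\varepsilon/\tau\le\tau^{-1/2}$, we have $|\mathcal R_s|\le C\tau^{-1/2}\langle V\rangle^2U(y)$. Since $p\ge2$, (2.3) yields

$$|(\mu_s-\nu_s)\mathcal R_s|\le C\tau^{-1/2}h(s)\big(h+\ell+h(s)\big). \tag{5.8}$$

We next prove

$$|\nu_s\mathcal R_s|\le C\big(\ell\tau^{-1/2}+\varepsilon^{3/2}\tau^{-5/4}\big)(h+\ell). \tag{5.9}$$

We treat the three terms of $\mathcal R_s$ separately, with expectations taken under $\nu_s$.

*The term containing $e$.* By (3.2) and (5.7), it contributes at most $C\varepsilon\tau^{-1/2}(h+\ell)$.

*The term containing $\beta$.* Given $q$, the function $\beta$ is centered and even in $z$. Hence
$$E\big[\beta\cdot(\nabla u(q)+\varepsilon\nabla^2u(q)V)\big]=0 .$$
By (3.4) and (5.7), the remainder contributes at most $C\varepsilon^{3/2}\tau^{-5/4}(h+\ell)$.

*The second-order term.* Write it as
$$\Phi(q,V)=\tfrac12\big(a(q)-a(q+\varepsilon V)\big):\nabla^2u(q+\varepsilon V).$$
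Then
$$\Phi(q,V)+\Phi(y,-V)=\tfrac12\big(a(q)-a(y)\big):\big(\nabla^2u(y)-\nabla^2u(q)\big).$$
By (3.3) and (5.7),
$$|E\Phi(q,V)+E\Phi(y,-V)|\le C\varepsilon^{3/2}\tau^{-5/4}(h+\ell).$$
The pair $(q,-V)$ has the same law as $(q,V)$. By Lemma 2.2, the law of $(y,-V)$ is thus within $C\ell$ of that of $(q,V)$ in $H_{\langle V\rangle}$. Since $|\Phi(q,V)|\le C\tau^{-1/2}|V|U(q+\varepsilon V)$, (2.3) and (5.7) give
$$|E\Phi(q,V)-E\Phi(y,-V)|\le C\ell\tau^{-1/2}(h+\ell).$$
Adding the last two estimates bounds $2|E\Phi(q,V)|$ and completes the proof of (5.9).

Since $\int_m^\infty\varepsilon^{3/2}\tau^{-5/4}d\tau=4\varepsilon\le C\ell$, we conclude that

$$|\mathrm I|\le CA\ell(h+A\ell)+C\int_{t/2}^t(t-s)^{-1/2}h(s)\big(h+\ell+h(s)\big)\,ds. \tag{5.10}$$

### Step 5. Closing the inequality

Combine (5.5), (5.6) and (5.10), and use Young's inequality to absorb $h^2/2$ on the left. For $t\ge2Km$ this gives
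$$h(t)^2\le\frac{CA^2m}t+\frac14h(t-Km)^2+C\int_{t/2}^t(t-s)^{-1/2}h(s)^2\,ds .$$
For $t\le2Km$ we already have $t\,h(t)^2\le CA^2m$.

Let $S=\sup_{0<t\le T}e^{-\kappa t}t\,h(t)^2$, which is finite. All times on the right side above are at least $t/2$, so
$$S\le CA^2m+\big(\tfrac12+C\kappa^{-1/2}\big)S .$$
Taking $\kappa$ large gives $S\le CA^2m$. This proves (1.2). ∎

## 6. Proof of the lower bound (1.3)

Keep the notation $\mu_s,\nu_s,\rho_s$, and let $|z_0|\le R$. In this section $K\ge1$ is a new large constant depending on $R$.

### Case 1: $t\ge Km$

We detect the correlation between position and velocity, which is absent under $\nu_t$. Put $\ell=\varepsilon/\sqrt t$, $\tau=t-s$ and $\hat q=(q^1-q_0^1)/\sqrt t$. For $\chi\in C_c^\infty(\mathbb R)$ define
$$\mathsf E_s(q)=e^{-\gamma(t,q)\tau/m},\qquad k_s=e^{-\lambda\tau/(2m)},\qquad g_s(q,z)=\chi(\hat q)\,(\mathsf E_sz)^1 .$$
Duhamel's formula gives $(1+\tau/m)|\mathsf E_s|+|\nabla_q\mathsf E_s|\le Ck_s$. The drift of $g_s(X_s)$ is
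$$\frac{\chi'(\hat q)}{\varepsilon\sqrt t}\,z^1(\mathsf E_sz)^1+\chi(\hat q)\Big(\frac{\mathsf E_s(\gamma(t,q)-\gamma(s,q))z}{m}+\frac{\mathsf E_sF+(z\cdot\nabla\mathsf E_s)z}{\varepsilon}\Big)^1 .$$
It is at least $\Xi_s/(\varepsilon\sqrt t)$, where
$$\Xi_s=\chi'(\hat q)\,z^1(\mathsf E_sz)^1-C_1k_s\langle z\rangle^2|\chi(\hat q)| .$$
Here $C_1$, like $C_2$ and $C_3$ below, is independent of $\chi$ and $R$.

For $s\in[t/2,t]$, (1.2) and (2.1) give $|(\mu_s-\nu_s)\Xi_s|\le C_{R,\chi}k_s\ell$. Now integrate out $z$ under $\nu_s$, and replace $(s,\bar q_s)$ by $(t,\bar q_t)$ using $E|\bar q_t-\bar q_s|\le C\sqrt\tau$. We obtain
$$\mu_s\Xi_s\ge\rho_t\Big[\chi'(\hat q)\big(\mathsf E_sM(t,\cdot)\big)^{11}-C_2k_s|\chi(\hat q)|\Big]-C_{R,\chi}k_s\big(\ell+\sqrt{\tau/t}\big).$$

Next integrate over $[t/2,t]$. We have $\int_{t/2}^t\mathsf E_s\,ds=m\gamma^{-1}(t,q)+O(me^{-\lambda t/(2m)})$. The Lyapunov equation gives $(\gamma^{-1}M)^{11}=a^{11}/2$. The boundary term satisfies $|\mu_{t/2}g_{t/2}|\le C_{R,\chi}e^{-\lambda t/(2m)}\le C_{R,\chi}\ell^2$. Hence

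$$\mu_tg_t\ge\ell\,\rho_t\Big[\tfrac12a^{11}\chi'(\hat q)-C_3|\chi(\hat q)|\Big]-C_{R,\chi}\ell^2. \tag{6.1}$$

For $\chi(v)=\sinh(\alpha v)$ with $\alpha$ large, the expression in brackets is at least $2$ everywhere. Since $a$ and $b$ are bounded, $\hat q$ has Gaussian tails under $\rho_t$, uniformly in $t$ and $q_0$. So one fixed smooth cutoff of $\sinh(\alpha v)$ makes the expectation in (6.1) at least $1$.

Take this $\chi$. Since $\nu_tg_t=0$ and $\ell\le K^{-1/2}$, we get $(\mu_t-\nu_t)g_t\ge\ell/2$ for $K$ large.

Finally, split $g_t$ according to whether $|z|\le B$. By (2.1), (1.2) and the fourth moment bound,
$$\ell/2\le CB\,d_{TV}(\mu_t,\nu_t)+C_R\,\ell/B .$$
Choosing $B=4C_R$ proves (1.3) in this case.

### Case 2: $t=\theta m$ with $\theta\le K$

The measure $\nu_t$ is invariant under $\iota(q,z)=(q,-z)$. With $G=G_{0,t}(x_0)$, Lemma 4.2 therefore gives
$$2d_{TV}(\mu_t,\nu_t)\ge d_{TV}(\mu_t,\iota_*\mu_t)\ge d_{TV}(G,\iota_*G)-C_{K,R}\,\varepsilon .$$

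Let $\Gamma_{12}=\operatorname{Cov}(\xi_\theta,\zeta_\theta)$ in (4.3), and let $\mathsf B=\gamma_0^{-1}(I-e^{-\theta\gamma_0})$. Then
$$\Gamma_{12}+\Gamma_{12}^T=\frac d{d\theta}\operatorname{Cov}(\xi_\theta)=\mathsf B\Sigma\mathsf B^T\ge c_K\theta^2I .$$
After normalization by $D_\theta$, the covariance of $(\xi_\theta,\zeta_\theta)$ is bounded, by (4.4). The normalized covariance of $\xi^1$ and $\zeta^1$ is at least $c_K/2$, and $\iota$ reverses its sign.

The characteristic functions of the two normalized Gaussians at $(e_1,e_1)$ therefore have moduli that differ by at least some $c'_K>0$. Hence $d_{TV}(G,\iota_*G)\ge c'_K/2$, and (1.3) follows for small $m$. ∎

## 7. Proof of Theorem 2

Write $\ell_j=\ell(t_j-t_{j-1})$, and let $P_j,Q_j$ be the kernels of the $j$th step.

**Upper bound.** Lemma 2.3, (1.2) and (4.1) give
$$H(\mathbb P,\mathbb Q)^2\le C\sum_j\ell_j^2\,E\langle z_{t_{j-1}}\rangle^6\le C\Lambda .$$
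Also $H^2\le2$.

**Lower bound.** With densities $p_j,\tilde p_j$ as in Lemma 2.3, let $A_j(x)=\{x':p_j(x,x')>\tilde p_j(x,x')\}$. Writing $x=X_{t_{j-1}}$, define
$$\xi_j=\mathbf 1_{\{|z_{t_{j-1}}|\le R\}}\Big(\mathbf 1_{A_j(x)}(X_{t_j})-Q_j\big(x,A_j(x)\big)\Big).$$
Then $|\xi_j|\le1$. Given the past, $\xi_j$ has mean zero under $\mathbb Q$. Under $\mathbb P$ its conditional mean is
$$d_j=\mathbf 1_{\{|z_{t_{j-1}}|\le R\}}\,d_{TV}\big(P_j(x),Q_j(x)\big).$$
Put
$$S=\Lambda^{-1/2}\sum_j\ell_j\xi_j,\qquad D=\Lambda^{-1/2}\sum_j\ell_jd_j,\qquad\Theta=\Lambda^{-1}\sum_j\ell_j^2\,\mathbf 1_{\{|z_{t_{j-1}}|\le R\}} .$$
Theorem 1, (4.1) and Burkholder's inequality give, respectively,

$$c_R\sqrt\Lambda\,\Theta\le D\le C_R\sqrt\Lambda,\qquad E_{\mathbb P}(1-\Theta)\le C/R^2,\qquad E_{\mathbb Q}S^4+E_{\mathbb P}(S-D)^4\le C. \tag{7.1}$$

Fix $R$ so that $E_{\mathbb P}\Theta\ge1/2$, and suppose first that $\Lambda\le2$. Then $S$ has bounded fourth moments under both laws. Splitting $S$ at $|S|=B$, and using (2.1) and the upper bound, we get
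$$c\sqrt\Lambda\le E_{\mathbb P}S-E_{\mathbb Q}S\le2B\,d_{TV}(\mathbb P,\mathbb Q)+C\sqrt\Lambda/B .$$
A large fixed $B$ gives $d_{TV}(\mathbb P,\mathbb Q)\ge c\sqrt\Lambda$.

If $\Lambda>2$, then since each $\ell_j\le1$, some initial segment of the grid has $\sum\ell_j^2\in[1,2]$. Restricting to this segment cannot increase total variation, so $d_{TV}(\mathbb P,\mathbb Q)\ge c$.

**Asymptotic singularity.** For any $R$ and all sufficiently small $m$, consider the event $\{S\ge c_R\sqrt\Lambda/4\}$. By (7.1), it has $\mathbb Q$-probability at most $C_R/\Lambda$ and $\mathbb P$-probability at least $1-C/R^2-C_R/\Lambda$. Let $m\to0$ and $\Lambda\to\infty$, and then let $R\to\infty$. ∎

## 8. Proof of Proposition 3

By (4.1) and (4.2), all moments of $X_s$ are bounded uniformly in $s$ and $m$.

**(a)** By (3.5) and convexity, replacing $q_0$ by $\bar q_0$ changes the marginal of $\mathbb Q$ at times $t_1,\dots,t_N$ by at most $C\|q_0-\bar q_0\|_2/\sqrt{t_1}$ in $H$. Now apply Theorem 2, and then (2.1) with $w=1$.

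**(b)** Constants may now depend on $f$, $t$ and the assumed moment bounds. The proof of Lemma 4.1 gives $\|q_t-\bar q_t\|_2=O(\varepsilon)$. Both $f$ and $\bar f$ have polynomially bounded local Lipschitz constants. With $Z_s=(J_s,q_s)$, it therefore suffices to prove
$$E\big[f(Z_t,z_t)-\bar f(Z_t)\big]=O(\varepsilon).$$

For $Z=(J,q)$ and integers $j\ge0$, evaluate $\gamma$ and $M$ at $(t,q)$ and put
$$v_j(Z,z)=\int f(Z,\cdot)\,d\mathcal N\big(e^{-j\gamma}z,\;M-e^{-j\gamma}Me^{-j\gamma^T}\big)-\bar f(Z).$$
For $j\ge1$ the covariance is uniformly elliptic. The parameters of this Gaussian, and their first derivatives in $(q,z)$, differ from those of $\mathcal N(0,M)$ by $O(e^{-\lambda j/2}\langle z\rangle)$. Differentiating the Gaussian densities gives, for some $k$ and almost everywhere,
$$|v_j|+|\nabla v_j|\le Ce^{-\lambda j/2}(1+|Z|+|z|)^k .$$
This bound also holds for $v_0=f-\bar f$.

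Put $s_j=t-jm$. On $[s_{j+1},s_j]$, let $\hat z$ start from $z_{s_{j+1}}$ and solve the velocity equation with $F=0$ and with $\gamma,\sigma$ frozen at $(t,q_{s_{j+1}})$. The Ornstein–Uhlenbeck semigroup property gives
$$Ev_j(Z_{s_{j+1}},\hat z_{s_j})=Ev_{j+1}(Z_{s_{j+1}},z_{s_{j+1}}).$$
We have $\|Z_{s_j}-Z_{s_{j+1}}\|_2\le C\varepsilon$, and variation of constants gives $\|z_{s_j}-\hat z_{s_j}\|_2\le C(j+1)\varepsilon$. Hence
$$\big|Ev_j(Z_{s_j},z_{s_j})-Ev_{j+1}(Z_{s_{j+1}},z_{s_{j+1}})\big|\le C(j+1)e^{-\lambda j/2}\varepsilon .$$
Sum over $0\le j<\lfloor t/m\rfloor$. The remaining term is $O(e^{-\lambda t/(2m)})$, so $Ev_0(Z_t,z_t)=O(\varepsilon)$. ∎
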